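\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{\Large\bf Column and row Campanato spaces via dyadic telescoping
\footnotetext{\hspace{-0.35cm}{\it 2020 Mathematics Subject Classification}. Primary 46L52; Secondary 47D07.
\endgraf{\it Key words and phrases.} Campanato spaces, quantum Markov semigroups, Kadison--Schwarz inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
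\maketitle
\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}\small
\noindent{\bf Abstract}\ \ We give a short proof of the theorem of Hong and Jing that the column and row Campanato spaces of a subordinated Poisson semigroup coincide, as do the little Campanato spaces when $\Gamma^2\geq0$ and $0<\alpha<\frac12$. The first assertion follows from the Kadison--Schwarz inequality and one telescoping sum, which give
\[
\sup_{t>0}t^{-\alpha}\|(I-P_t)^kf\|_\infty\leq\frac{2^k-1}{2^\alpha-1}\,\sup_{t>0}t^{-\alpha}\big\|P_t|(I-P_t)^kf|^2\big\|_\infty^{\frac12}.
\]
The reverse estimate is trivial, and the left side is the same for $f$ and $f^*$. The argument works for all $\alpha>0$ and takes no derivatives, so it also removes the analyticity assumption from the column--row theorem of Hong, Jing and Li. The same sum, together with a symmetry of the condition $\Gamma^2\geq0$, handles the little spaces.
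\end{minipage}
\end{center}

\section{Introduction}

Campanato \cite{Ca} showed that H\"older regularity can be read from mean oscillation. For $0<\alpha<1$, a function on $\mathbb R^n$ whose quadratic mean oscillation on balls of radius $r$ is $O(r^\alpha)$ agrees almost everywhere with an $\alpha$-H\"older function. On a von Neumann algebra, a semigroup can take the place of the averages over balls. This point of view was developed for BMO by Mei \cite{Mei} and by Junge and Mei \cite{JM}, and for $\alpha>0$ by Gonz\'alez-P\'erez \cite{GP} and by Hong and Jing \cite{HJ}.

Let $\cS=(S_t)_{t\geq0}$ be a semigroup of positive maps on a von Neumann algebra $\M$, and write $|f|^2=f^*f$. For $\alpha>0$ and an integer $k\geq1$, set
\[
\|f\|_{\dot\cL^c_{\alpha,k}(\cS)}=\sup_{t>0}\frac1{t^\alpha}\big\|S_t|(I-S_t)^kf|^2\big\|_\infty^{\frac12},\qquad
\|f\|_{\dot\ell^c_\alpha(\cS)}=\sup_{t>0}\frac1{t^\alpha}\big\|S_t|f|^2-|S_tf|^2\big\|_\infty^{\frac12}.
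\]
Adding $\|f\|_\infty$ gives the norms of the column Campanato space $\cL^c_{\alpha,k}(\cS)$ and of the little column Campanato space $\ell^c_\alpha(\cS)$. Each consists of the $f\in\M$ of finite norm. The index $k$ is omitted when $k=[\alpha]+1$. The row norm of $f$, marked by $r$, is the column norm of $f^*$, and $cr$ marks the intersection of the two spaces with the larger of the two norms.

Our purpose is to give a simple proof of the following result.

\begin{theorem}\label{main}
Let $\cT$ be a Markov semigroup on $\M$ and $\cP$ its subordinated Poisson semigroup. The following identities hold with equivalent norms and constants depending only on $\alpha$.
\begin{itemize}
\item[\rm(i)] $\cL^c_\alpha(\cP)=\cL^r_\alpha(\cP)=\cL^{cr}_\alpha(\cP)$ for every $\alpha>0$.
\item[\rm(ii)] $\ell^c_\alpha(\cP)=\ell^r_\alpha(\cP)=\ell^{cr}_\alpha(\cP)$ for $0<\alpha<\frac12$, provided $\cT$ satisfies $\Gamma^2\geq0$.
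\end{itemize}
\end{theorem}

For finite $\M$, and with $\alpha<2$ in (i), this is the main theorem of Hong and Jing \cite[Theorem 1.1]{HJ}. Hong, Jing and Li \cite[Corollary 1.2]{HJL} extended (i) to all $\alpha>0$ and all $2$-positive contractive analytic semigroups on any von Neumann algebra. Both papers prove (i) by identifying the column space with a Lipschitz space defined by time derivatives. In \cite{HJ} this rests on pointwise bounds for the derivatives of $P_t$ and an ergodic splitting of $\M$. In \cite{HJL} it rests on analyticity, an absorption argument at a large dilation of the time, and a multinomial expansion. Part (ii) is deduced in \cite{HJ} from (i), by means of Meyer's formulas for the gradient forms of both semigroups and an auxiliary norm of Carleson type.

We compare the Campanato seminorms instead with
\[
\omega_{\alpha,k}(f)=\sup_{t>0}\frac1{t^\alpha}\|(I-S_t)^kf\|_\infty ,
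\]
which plainly takes the same value at $f$ and $f^*$. For $k=1$, the whole idea is that each term of the weak-$*$ convergent series
\[
f-S_tf=\sum_{n\geq1}S_{2^{-n}t}(I-S_{2^{-n}t})f
\]
is controlled by the column seminorm, thanks to the Kadison--Schwarz inequality. We call a semigroup of contractions that satisfies this inequality and is weak-$*$ continuous at $0$ a Schwarz semigroup (see Section 2.1).

\begin{theorem}\label{big}
Let $\cS$ be a Schwarz semigroup, $\alpha>0$ and $k\geq1$. For every $f\in\M$,
\[
\|f\|_{\dot\cL^c_{\alpha,k}(\cS)}\leq\omega_{\alpha,k}(f)\leq\frac{2^k-1}{2^\alpha-1}\,\|f\|_{\dot\cL^c_{\alpha,k}(\cS)}.
\]
\end{theorem}

No analyticity is assumed, so Theorem \ref{main}(i) also holds for the Markov semigroup $\cT$ itself. The little spaces are described by the same quantity.

\begin{theorem}\label{little}
Let $\cT$ and $\cP$ be as in Theorem \ref{main}, let $0<\alpha<\frac12$, and form $\omega_{\alpha,1}$ with $\cP$. For every $f\in\M$,
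\[
(2^\alpha-1)\,\omega_{\alpha,1}(f)\leq\|f\|_{\dot\ell^c_\alpha(\cP)}.
\]
If $\cT$ satisfies $\Gamma^2\geq0$, then also
\[
\|f\|_{\dot\ell^c_\alpha(\cP)}\leq\frac{1}{1-2^{\alpha-\frac12}}\,\omega_{\alpha,1}(f).
\]
\end{theorem}

Lipschitz spaces play no part in the proof of Theorem \ref{main}. Their identification with the Campanato spaces and the higher order cancellation property (\cite[Theorems 1.2 and 1.3]{HJ}, \cite[Theorems 1.1 and 1.4]{HJL}) can nevertheless be recovered quickly. For an analytic semigroup, put
\[
\|f\|_{\dot\Lambda_{\alpha,k}(\cS)}=\sup_{t>0}t^{k-\alpha}\|\partial_t^kS_tf\|_\infty .
\]

\begin{theorem}\label{lip}
Let $\cS$ be a Schwarz semigroup, and let $k>\alpha>0$ with $k$ an integer. For $f\in\M$,
\begin{itemize}
\item[\rm(i)] $\|f\|_{\dot\cL^c_{\alpha,k}(\cS)}\simeq\|f\|_{\dot\cL^c_\alpha(\cS)}$;
\item[\rm(ii)] $\|f\|_{\dot\cL^c_{\alpha,k}(\cS)}\simeq\|f\|_{\dot\Lambda_{\alpha,k}(\cS)}$ if $\cS$ is analytic, in particular if $\cS=\cP$.
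\end{itemize}
\end{theorem}

\begin{remark}
Several ingredients are borrowed. Dyadic telescoping goes back to the classical theory \cite{Ca}, and $\omega_{\alpha,k}$ is a standard quantity in approximation and interpolation theory \cite{BB}. The factorization $1-x^2=(1+x)(1-x)$ that we use underlies Marchaud's inequality \cite{Ma}. It also appears in \cite[Lemma 4.2]{HJ} and \cite[Lemma 3.3]{HJL} as a step in the comparison with derivatives. Our observation is that it proves the column--row theorem directly.

For the little spaces, the midpoint device of Lemma \ref{mid} comes from the comparison of BMO and bmo by Ferguson, Mei and Simanek \cite[Lemma 8]{FMS}. The recursion \eqref{rec} is that of Junge and Mei \cite[Proposition 2.4]{JM}; see \cite{GP,HJ} for the case $\alpha>0$. It is known that $\Gamma^2\geq0$ passes to the subordinated semigroup (\cite[Lemma 7]{FMS}, \cite[Section 6]{HJ}). We prove what is needed of this by a symmetry argument, with no formula for the gradient form of $\cP$.
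\end{remark}

Section 2 fixes the setting. Sections 3 and 4 prove the two parts of Theorem \ref{main}, and Section 5 proves Theorem \ref{lip}. Suprema are allowed to be infinite. The symbol $\simeq$ denotes a two-sided estimate with constants depending only on $\alpha$, $k$ and, for analytic semigroups, the constant $c_k$ in \eqref{an}.

\section{Preliminary}

\subsection{Semigroups}

A \emph{Schwarz semigroup} is a family $(S_t)_{t\geq0}$ of linear contractions on $\M$ such that $S_0=I$, $S_sS_t=S_{s+t}$, $S_tf\to f$ weak-$*$ as $t\to0$, and
\begin{equation}\label{KS}
|S_tf|^2\leq S_t|f|^2\qquad(f\in\M,\ t\geq0).
\end{equation}
Such maps are positive and hence commute with the adjoint. The Kadison--Schwarz inequality \eqref{KS} holds for every $2$-positive contraction (see \cite{Ch} and \cite[Section 2.1]{HJL}), and in particular for every unital completely positive map.

A \emph{Markov semigroup} $\cT=(T_t)_{t\geq0}$ is a Schwarz semigroup of normal unital completely positive maps. In \cite{HJ} the maps are also assumed symmetric with respect to a finite trace. We shall use this only in Remark \ref{diff}, to match definitions. The \emph{subordinated Poisson semigroup} is the Markov semigroup given by the weak-$*$ integrals
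\begin{equation}\label{sub}
P_tf=\int_0^\infty T_uf\,\phi_t(u)\,du,\qquad \phi_t(u)=\frac{t}{2\sqrt\pi}\,e^{-\frac{t^2}{4u}}u^{-\frac32}\qquad(t>0).
\end{equation}
Each $\phi_t$ is a probability density, and visibly $\phi_{2t}\leq2\phi_t$.

\subsection{An iteration}

The following fact is not needed for Theorem \ref{main}(i).

\begin{lemma}\label{iter}
Let $\alpha>0$, $b>1$ and $0\leq\theta<b^{-\alpha}$. If a bounded function $g:(0,\infty)\to[0,\infty)$ satisfies $g(t)\leq Kt^\alpha+\theta g(bt)$ for all $t>0$, where $K\geq0$, then $g(t)\leq Kt^\alpha/(1-\theta b^\alpha)$.
\end{lemma}

\begin{proof}
Iterating gives $g(t)\leq Kt^\alpha\sum_{n=0}^{N-1}(\theta b^\alpha)^n+\theta^Ng(b^Nt)$, and the last term tends to $0$.
\end{proof}

\section{Campanato spaces: Proof of Theorem \ref{main}(i)}

\begin{lemma}\label{key}
Let $\cS$ be a Schwarz semigroup, $\alpha>0$, $k\geq1$ and $f\in\M$. If $\|S_s(I-S_s)^kf\|_\infty\leq Ks^\alpha$ for all $s>0$, then
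\[
\omega_{\alpha,k}(f)\leq\frac{2^k-1}{2^\alpha-1}\,K.
\]
\end{lemma}

\begin{proof}
Put $d_s=(I-S_s)^kf$. Since $I-S_{2s}=(I+S_s)(I-S_s)$,
\[
d_{2s}-d_s=\big((I+S_s)^k-I\big)d_s=\sum_{j=1}^k\binom kjS_{(j-1)s}(S_sd_s),
\]
and so $\|d_{2s}-d_s\|_\infty\leq(2^k-1)Ks^\alpha$. Summing over $s=t/2,\dots,t/2^N$ yields
\[
\|d_t-d_{t/2^N}\|_\infty\leq\frac{2^k-1}{2^\alpha-1}\,Kt^\alpha .
\]
Now $d_s=\sum_{j=0}^k(-1)^j\binom kjS_{js}f\to0$ weak-$*$ as $s\to0$. Closed balls of $\M$ are weak-$*$ closed, so the same bound holds for $\|d_t\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{big}]
With $d_t=(I-S_t)^kf$, inequality \eqref{KS} and contractivity give
\[
\|S_td_t\|_\infty\leq\big\|S_t|d_t|^2\big\|_\infty^{\frac12}\leq\|d_t\|_\infty .
\]
The right inequality is the first estimate of the theorem. The left one allows us to apply Lemma \ref{key} with $K=\|f\|_{\dot\cL^c_{\alpha,k}(\cS)}$, which gives the second.
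\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Take $\cS=\cP$ and $k=[\alpha]+1$, and apply Theorem \ref{big} to $f$ and to $f^*$. Since $\omega_{\alpha,k}(f^*)=\omega_{\alpha,k}(f)$, the column norm, the row norm and their maximum are all equivalent to $\|f\|_\infty+\omega_{\alpha,k}(f)$.
\end{proof}

\begin{remark}
The constants do not depend on the algebra or the semigroup. The same proof therefore applies uniformly to $P_t\otimes\mathrm{id}_{M_n}$, and gives the complete isomorphism noted in \cite{HJ}.
\end{remark}

\section{The proof of Theorem \ref{main}(ii)}

For a normal unital completely positive map $\Phi$ on $\M$, write
\[
V_\Phi(f,h)=\Phi(f^*h)-\Phi(f)^*\Phi(h),\qquad V_\Phi(f)=V_\Phi(f,f).
\]
By the Kadison--Schwarz inequality, $0\leq V_\Phi(f)\leq\Phi|f|^2$. Thus $f\mapsto\varphi(V_\Phi(f))^{1/2}$ is a Hilbert seminorm for each state $\varphi$. Taking the supremum over $\varphi$ shows that $f\mapsto\|V_\Phi(f)\|_\infty^{1/2}$ is a seminorm, and it is dominated by $\|f\|_\infty$.

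\begin{lemma}\label{mid}
For all $f\in\M$ and $t>0$, we have $|P_t(I-P_t)f|^2\leq V_{P_t}(f)$.
\end{lemma}

\begin{proof}
Since $2\phi_t-\phi_{2t}$ is a probability density, $Q=2P_t-P_{2t}$ is unital and completely positive. With $h=P_t(I-P_t)f$ we have $Qf=P_tf+h$ and $P_{2t}f=P_tf-h$. Hence
\[
P_t|f|^2=\tfrac12Q|f|^2+\tfrac12P_{2t}|f|^2\geq\tfrac12|P_tf+h|^2+\tfrac12|P_tf-h|^2=|P_tf|^2+|h|^2. \qedhere
\]
\end{proof}

We now turn to the curvature condition. For commuting normal unital completely positive maps, write $\Phi\sim\Psi$ if
\begin{equation}\label{rel}
V_\Phi(\Psi f)\leq\Psi V_\Phi(f)\qquad\text{for all }f\in\M.
\end{equation}
This relation is symmetric, because \eqref{rel} expands to
\begin{equation}\label{sym}
\Phi|\Psi f|^2+\Psi|\Phi f|^2\leq\Phi\Psi|f|^2+|\Phi\Psi f|^2 .
\end{equation}
We use the Bakry--\'Emery condition in the integrated form of \cite[Section 2.2]{FMS}, which involves no domain of a generator.

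\begin{definition}\label{G2}
The Markov semigroup $\cT$ satisfies $\Gamma^2\geq0$ if $T_u\sim T_v$ for all $u,v>0$.
\end{definition}

\begin{remark}\label{diff}
The hypothesis of \cite[Section 6]{HJ} implies this one. There $T_t=e^{-tA}$ is symmetric for a finite trace, and one assumes
\[
T_r\Gamma(T_{s+t}f)\leq T_{r+t}\Gamma(T_sf)\qquad(r,s,t>0,\ f\in\M),
\]
where $2T_r\Gamma(h)=T_r\big((Ah)^*h+h^*Ah\big)-AT_r|h|^2$. By the spectral theorem, all these terms make sense in $L^2(\M)$. Fix $u,v>0$. The $L^2(\M)$-valued function $F(s)=T_{u+v-s}|T_sf|^2$ is continuous on $[0,u+v]$, and in the interior the product rule gives $F'(s)=-2T_{u+v-s}\Gamma(T_sf)$. The assumption says that $F'$ is nondecreasing. So $F$ is convex, and $F(u)+F(v)\leq F(0)+F(u+v)$. This is \eqref{sym} for $T_u$ and $T_v$.
\end{remark}

\begin{lemma}\label{half}
If $\cT$ satisfies $\Gamma^2\geq0$, then $2V_{P_t}(P_tf)\leq V_{P_{2t}}(f)$ for all $f\in\M$ and $t>0$.
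\end{lemma}

\begin{proof}
We first check that if $\Phi\sim T_u$ for all $u>0$, then $\Phi\sim P_t$. This is Jensen's inequality. Indeed, put $h=P_tf$. From $V_\Phi(T_uf-h)\geq0$ we get
\[
V_\Phi(T_uf,h)+V_\Phi(h,T_uf)-V_\Phi(h)\leq V_\Phi(T_uf)\leq T_uV_\Phi(f).
\]
Integrate the two ends against $\phi_t(u)\,du$. Since $\Phi$ is normal, it commutes with $P_t$ and the result is $V_\Phi(h)\leq P_tV_\Phi(f)$, as claimed.

Taking $\Phi=T_v$ gives $T_v\sim P_t$ for every $v>0$. By symmetry $P_t\sim T_v$ for every $v>0$, so we may take $\Phi=P_t$ and obtain $P_t\sim P_t$. Therefore
\[
V_{P_{2t}}(f)=P_tV_{P_t}(f)+V_{P_t}(P_tf)\geq2V_{P_t}(P_tf),
\]
where the equality is immediate from the definition of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{little}]
Let $g(t)=\|V_{P_t}(f)\|_\infty^{1/2}$, so that $\|f\|_{\dot\ell^c_\alpha(\cP)}=\sup_{t>0}t^{-\alpha}g(t)$. Lemma \ref{mid} gives $\|P_t(I-P_t)f\|_\infty\leq g(t)$, and the first estimate follows from Lemma \ref{key} with $k=1$.

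Now assume $\Gamma^2\geq0$ and split $f=(f-P_tf)+P_tf$. The triangle inequality for $\|V_{P_t}(\cdot)\|_\infty^{1/2}$ and Lemma \ref{half} give
\begin{equation}\label{rec}
g(t)\leq\|f-P_tf\|_\infty+\|V_{P_t}(P_tf)\|_\infty^{\frac12}\leq\omega_{\alpha,1}(f)\,t^\alpha+2^{-\frac12}g(2t).
\end{equation}
Since $g\leq\|f\|_\infty$ and $\alpha<\frac12$, Lemma \ref{iter} gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Theorem \ref{little} applied to $f$ and to $f^*$, all three norms are equivalent to $\|f\|_\infty+\omega_{\alpha,1}(f)$.
\end{proof}

\section{Lipschitz spaces: Proof of Theorem \ref{lip}}

We call $\cS$ \emph{analytic} if $t\mapsto S_t$ has a bounded holomorphic extension to a sector $|\arg z|<\delta$. Writing $S_t^{(k)}=\partial_t^kS_t$, Cauchy's estimates and the semigroup law then give
\begin{equation}\label{an}
\|S_t^{(k)}\|\leq c_kt^{-k},\qquad S_{t+s}^{(k)}=S_sS_t^{(k)}=S_t^{(k)}S_s\qquad(t>0,\ s\geq0).
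\end{equation}
The semigroup $\cP$ is analytic with universal constants $c_k$. Indeed, \eqref{sub} defines $P_z$ for $|\arg z|<\pi/4$, with $\|P_z\|\leq|z|(\operatorname{Re}z^2)^{-1/2}$, and this is bounded for $|\arg z|<\pi/8$.

By Theorem \ref{big} we may replace $\|f\|_{\dot\cL^c_{\alpha,k}(\cS)}$ with $\omega_{\alpha,k}(f)$. What remains is classical in nature (compare \cite{BB}), and we include the proofs. Part (i) is Marchaud's argument \cite{Ma}, and the large dilation $b$ in part (ii) follows \cite[Lemma 3.1]{HJL}.

\begin{proof}[Proof of Theorem \ref{lip}]
(i) It suffices to show that $\omega_{\alpha,k}(f)\simeq\omega_{\alpha,k+1}(f)$ whenever $k>\alpha$. Clearly $\omega_{\alpha,k+1}(f)\leq2\omega_{\alpha,k}(f)$. For the converse, use the identity
\[
2^k(1-x)^k=(1-x^2)^k+(1-x)^{k+1}\sum_{j=0}^{k-1}2^{k-1-j}(1+x)^j
\]
with $x=S_t$. The last sum has norm at most $k2^{k-1}$. Hence the bounded function $g(t)=\|(I-S_t)^kf\|_\infty$ satisfies
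\[
g(t)\leq\tfrac k2\,\omega_{\alpha,k+1}(f)\,t^\alpha+2^{-k}g(2t),
\]
and Lemma \ref{iter} applies because $k>\alpha$.

(ii) Let $g(t)=t^k\|S_t^{(k)}f\|_\infty$, which is bounded by \eqref{an}. Since
\[
S_t(I-S_t)^kf=(-1)^k\int_{[0,t]^k}S^{(k)}_{t+s_1+\dots+s_k}f\,ds_1\cdots ds_k,
\]
we have $\|S_t(I-S_t)^kf\|_\infty\leq g(t)$. Lemma \ref{key} now gives $\omega_{\alpha,k}(f)\leq\frac{2^k-1}{2^\alpha-1}\|f\|_{\dot\Lambda_{\alpha,k}(\cS)}$.

Conversely, choose $b>1$ with $b^{k-\alpha}=2^k$, and apply $t^kS_t^{(k)}$ to
\[
f=(I-S_{bt})^kf-\sum_{j=1}^k(-1)^j\binom kjS_{jbt}f .
\]
By \eqref{an}, $\|S_t^{(k)}S_{jbt}f\|_\infty\leq\|S_{bt}^{(k)}f\|_\infty$ for $j\geq1$, so
\[
g(t)\leq c_kb^\alpha\,\omega_{\alpha,k}(f)\,t^\alpha+(2^k-1)b^{-k}g(bt).
\]
As $(2^k-1)b^{\alpha-k}=1-2^{-k}$, Lemma \ref{iter} yields $\|f\|_{\dot\Lambda_{\alpha,k}(\cS)}\leq2^kc_kb^\alpha\,\omega_{\alpha,k}(f)$.
\end{proof}

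\end{document}
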